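\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\vol}{vol}

\title{Sharp Decomposition of Random Walk Measures\\ on the One-Dimensional Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be an arbitrary set of at least $L^\beta$ integers in $[L,2L]$, acting on the torus by multiplication, and let $k>1/\beta$. We split any measure on the torus into a part that equidistributes after $k$ random steps and a part carried by thin neighborhoods of a few finite subgroups. The condition $k>1/\beta$ is necessary. We also find the optimal thinness of the neighborhoods: its exponent is a piecewise linear function of $\beta$ with infinitely many jumps, and we determine it away from the jumps. This strengthens a theorem of Gilat and removes its regularity hypothesis.
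\end{abstract}

\section{Introduction}

Every positive integer acts on $\T=\R/\Z$ by multiplication. Since the work of Furstenberg \cite{Fu}, one expects that a rich family of such maps leaves little room for anything other than Lebesgue measure and rational points. Einsiedler and Fish \cite{EF} confirmed this for measures invariant under a semigroup of polynomial growth. Gilat \cite{Gi}, adapting the method of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM}, proved a quantitative statement about the associated random walks, which we now recall.

Let $S\subset[L,2L]$ be a set of integers and $\nu_S$ the uniform probability measure on $S$. For a Borel measure $\mu$ on $\T$, let $\nu_S*\mu$ be the average of the images of $\mu$ under the maps $x\mapsto sx$, $s\in S$. The set $S$ is \emph{$(\widetilde C,\lambda)$-regular} if $|S\cap I|\le \widetilde C(|I|/L)^\lambda|S|$ for all intervals $I\subset[L,2L]$ of length at least $1$. By \cite[Theorem 2]{Gi}, for all $\beta,\lambda>0$ there are $k,U,\kappa,C,\tau_0>0$ with the following property. If $L$ is large, $S$ is $(\widetilde C,\lambda)$-regular with $\widetilde C<L^{\tau_0}$, $|S|>L^\beta$ and $0<\tau<\tau_0$, then every probability measure on $\T$ is a sum $\mu_1+\mu_2$ of non-negative measures such that
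\begin{equation}\label{equi}
\bigl|\widehat{\nu_S^{*k}*\mu_1}(n)\bigr|\le L^{-\tau}\qquad\text{for }0<|n|<L^\tau,
\end{equation}
and $\mu_2$ is carried by the $\frac1N$-neighborhoods of fewer than $L^{C\tau}$ sets, each $\frac1M$-separated. Here $N=L^U$ and $M=N^{1-\kappa}$.

The strength of such a statement lies in the ratio $N/M$. We show that regularity is not needed and that the separated sets can be taken to be subgroups, and we find the best values of $k$ and of $N/M$. Write $\|x\|$ for the distance from $x$ to the nearest integer, and
\[
\cB(q,\delta)=\{x\in\T:\|qx\|<\delta\}.
\]
This is the $\frac\delta q$-neighborhood of the subgroup of order $q$, so its ratio of separation to radius is $1/\delta$.

\begin{thm}\label{main}
Let $0<\beta<1$ and let $k>1/\beta$ be an integer. Let $r$ be the least positive integer with
\begin{equation}\label{defr}
\beta>\frac{r+1}{kr+1},
\end{equation}
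and let $0<\gamma<k\beta/r$. There are $L_1,C,\tau_0>0$ such that the following holds whenever $L>L_1$, $S\subset[L,2L]$, $|S|\ge L^\beta$ and $0<\tau<\tau_0$. For every probability measure $\mu$ on $\T$ there are positive integers $q_1,\dots,q_l\le L^{k-\gamma}$, with $l<L^{C\tau}$, such that \eqref{equi} holds for the decomposition
\[
\mu_1=\mu|_{\T\setminus E},\qquad \mu_2=\mu|_E,\qquad E=\bigcup_{i=1}^l\cB(q_i,L^{-\gamma}).
\]
If $L^\tau\ge\log L$, the $q_i$ can be chosen independently of $\mu$.
\end{thm}

For $k>2/\beta-1$ we have $r=1$, and every $\gamma<k\beta$ is allowed. The loss of the factor $r$ for smaller $k$ is unavoidable, even if arbitrary separated sets are permitted.

\begin{thm}\label{sharp}
Let $k,r$ be positive integers, $0<\beta<\frac{r}{k(r-1)+1}$ and $\gamma>k\beta/r$. There is $c>0$ such that, for arbitrarily large $L$, there are a set $S\subset[L,2L]$ with $|S|\ge L^\beta$ and a probability measure $\mu$ with the following property. Suppose that $\mu=\mu_1+\mu_2$ with $\mu_1,\mu_2\ge0$ and $|\widehat{\nu_S^{*k}*\mu_1}(1)|\le\frac14$. Suppose also that $\mu_2$ is carried by the union over $i\le l$ of the $\frac1{N_i}$-neighborhoods of $\frac1{M_i}$-separated sets, where $M_i\ge1$ and $N_i\ge L^\gamma M_i$. Then $l\ge L^c$.
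\end{thm}

If $\beta<1$ and $k\le1/\beta$, Theorem \ref{sharp} applies with every $r$, so no positive $\gamma$ is possible. If $k>1/\beta$, it shows that the exponent $k\beta/r$ of Theorem \ref{main} cannot be increased, except perhaps at the jump points $\beta=\frac{r}{k(r-1)+1}$, $r\ge2$. At those points we obtain optimality only for sets of size $L^{\beta-o(1)}$.

In Theorem \ref{main} the separation and the radius vary with $q_i$. With more steps they can be fixed in advance.

\begin{thm}\label{long}
Let $0<\beta<1$, $\epsilon>0$ and $k>k_0=\lfloor2/\beta\rfloor$. There are $L_1,C,\tau_0>0$ such that the following holds. Let $L,S,\tau,\mu$ be as in Theorem \ref{main}, and suppose that $\gcd(s,s')\le G$ for all but at most $L^{-\epsilon}|S|^2$ pairs $(s,s')\in S^2$. This is always true for $G=L^{1-\beta+2\epsilon}$. Put
\[
M=L^{k_0}G^{k-k_0},\qquad N=L^{k-k_0}.
\]
Then \eqref{equi} holds for $\mu_1=\mu|_{\T\setminus E}$, where $E$ is the $\frac1N$-neighborhood of a union of fewer than $L^{C\tau}$ subgroups of $\T$, each of order less than $M$.
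\end{thm}

Taking $\epsilon$ small and $k$ large, we obtain Gilat's theorem without regularity and with any $\kappa<\beta$. No $\kappa>\beta$ is possible; see Section \ref{sec:ex}. Theorem \ref{long} also gives effective equidistribution from a single point. For instance, if the elements of $S$ are pairwise coprime, then \eqref{equi} holds for $\mu_1=\delta_x$ unless $x$ is within $L^{k_0-k}$ of a rational with denominator less than $L^{k_0}$.

All three theorems concern the large values of
\[
F_k(x)=\E_{s_1,\dots,s_k\in S}\,e(s_1\cdots s_kx),\qquad e(x)=e^{2\pi ix}.
\]
Apart from \cite{Gi}, the closest work is on analogous sums over fields. Bourgain \cite{Bo1} proved cancellation in $\mathbb F_p$ for $k$ sets of size $p^\beta$ with $k\beta>1$. Over $\R$ he proved Fourier decay for multiplicative convolutions of non-concentrated measures \cite{Bo2}, and Orponen, de Saxc\'e and Shmerkin \cite{OSS} showed that it suffices for the dimensions to sum to more than $1$. Applied to a rescaled copy of a regular set $S$, the real results bound $F_k$ on a range of small values of $|x|$. They do not locate its large values on the rest of the torus.

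Our proof uses no projection theorem. In Section \ref{sec:boot} we modify the $k$ factors two at a time, enlarging one by $B\mapsto B+\xi\cdot B$ and shrinking another correspondingly, until they resemble generalized arithmetic progressions. This operation is an approximate form of Kemperman's transform \cite{Ke}, whose linear version appears in \cite{EL}. Choosing the first $\xi$ that produces growth is an idea from sum-product theory (see \cite{GK}), and Lemma \ref{pencil} is modeled on Flanders' lemma on spaces of matrices of bounded rank \cite{Fl}. In Section \ref{sec:rank} we lower the ranks of the progressions to $r$. Rank reduction, and a similar sequence of jumps, occur in the work of Szemer\'edi and Vu \cite{SV} on iterated sumsets.

\section{Preliminaries from additive combinatorics}

For finite sets of integers, $mA$ is the $m$-fold sumset, $\xi\cdot A$ is the dilate, and $A_1\cdots A_k$ is the product set. We write $[N]=\{1,\dots,N\}$ and $I_N=\{-N,\dots,N\}$. We use three standard results, all found in \cite{TV}.
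\begin{itemize}
\item \emph{Pl\"unnecke--Ruzsa.} If $|B+B|\le\Delta|B|$, then $|mB-nB|\le\Delta^{m+n}|B|$.
\item \emph{Ruzsa covering.} A set $P$ is covered by at most $|B+P|/|B|$ translates of $B-B$.
\item \emph{Balog--Szemer\'edi--Gowers.} If $\Delta\ge2$ and $a_1-a_2=a_3-a_4$ has at least $|A|^3/\Delta$ solutions in $A$, then some $B\subset A$ has $|B|\ge\Delta^{-O(1)}|A|$ and $|B+B|\le\Delta^{O(1)}|B|$.
\end{itemize}

\begin{defn}
For a finite non-empty $B\subset\Z$ and a positive integer $\xi$, let
\[
K_\xi(B)=\{h\in B-B:\ \xi h\in B-B\}.
\]
\end{defn}

\begin{lem}\label{kernel}
Let $|B+B|\le\Delta|B|$, $K=K_\xi(B)$ and $W=B\pm\xi\cdot B$, with either sign. Every $w\in W$ has at most $|K|$ representations $b\pm\xi b'$ with $b,b'\in B$, and
\[
|B|^2\le|K||W|\le|K+K||W+W|\le\Delta^{12}|B|^2 .
\]
In particular $|K+K|\le\Delta^{12}|K|$ and $|W+W|\le\Delta^{12}|W|$.
\end{lem}
\begin{proof}
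If $b\pm\xi b'=c\pm\xi c'$, then $b'-c'\in K$. This gives the first claim and the first inequality. For the last inequality, write each $w\in W+W$ as $b_w\pm\xi b'_w$ with $b_w,b_w'\in2B$. Then $(w,h)\mapsto(b_w\mp\xi h,\,b'_w+h)$ is an injection from $(W+W)\times(K+K)$ to $(4B-2B)^2$. Now apply the Pl\"unnecke--Ruzsa inequality.
\end{proof}

\section{Box averages and regularization}

All random variables denoted by $X,Y,Z$ take finitely many integer values. An \emph{atom} is the probability of a single value, and a finite set stands for a variable uniformly distributed on it.

\begin{defn}
Given $X_1,\dots,X_p$, let $h_1,\dots,h_p$ be independent, with $h_i$ the difference of two independent copies of $X_i$. Put
\[
\Phi(x;X_1,\dots,X_p)=\E\, e(xh_1\cdots h_p),\qquad \Phi_\mu(X_1,\dots,X_p)=\int\Phi(x;X_1,\dots,X_p)\,d\mu(x).
\]
\end{defn}

These quantities do not change when the $X_i$ are translated. For every $i$,
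\begin{equation}\label{square}
\Phi(x;X_1,\dots,X_p)=\E_{(h_j)_{j\ne i}}\Bigl|\E_{X_i}e\Bigl(xX_i\prod_{j\ne i}h_j\Bigr)\Bigr|^2\in[0,1].
\end{equation}

\begin{lem}\label{box}
\begin{enumerate}
\item[(a)] $|F_k(x)|^{2^k}\le\Phi(x;S,\dots,S)$, with $k$ copies of $S$.
\item[(b)] $\Phi(x;X_1,\dots,X_p)$ is a convex function of the law of each $X_i$.
\item[(c)] If $p\ge2$ and the law of each $X_i$ is at most $\Delta$ times the law of $Y_i$, then $\Phi(x;X_1,\dots,X_p)\le\Delta^{2p}\Phi(x;Y_1,\dots,Y_p)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), apply the Cauchy--Schwarz inequality once in each variable. Part (b) follows from \eqref{square}. For (c), note that $\Phi(x;X_1,\dots,X_p)=\E_{h_1}\Phi(xh_1;X_2,\dots,X_p)$ is the mean of a non-negative function of $h_1$. Hence replacing $X_1$ by $Y_1$ costs a factor of at most $\Delta^2$, and likewise for the other variables.
\end{proof}

The next lemma replaces $S$ by sets of small doubling.

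\begin{lem}\label{regular}
For $k\ge2$ and $\zeta>0$ there are $C,\tau_1>0$ such that the following holds for large $L$. Let $\mu$ be a probability measure with $\Phi_\mu(S,\dots,S)\ge t$, where $L^{-\tau_1}\le t\le\frac12$. Then there are sets of integers $B_1,\dots,B_k\subset[-CL,CL]$ with
\[
|B_i|\ge L^{-\zeta}|S|,\qquad|B_i+B_i|\le L^\zeta|B_i|,\qquad\Phi_\mu(B_1,\dots,B_k)\ge t^C.
\]
\end{lem}
\begin{proof}
We treat the coordinates one after another, so it suffices to replace $S$ in an inequality $\Phi_\mu(S,X_2,\dots,X_k)\ge t$. The function
\[
g(h)=\int\Phi(hx;X_2,\dots,X_k)\,d\mu(x)
\]
takes values in $[0,1]$ and is the Fourier transform of a probability measure on $\T$. Hence for every finite $A$, by Cauchy--Schwarz,
\begin{equation}\label{pd}
\Phi_\mu(A,X_2,\dots,X_k)=\E_{a,a'\in A}\,g(a-a')\ge\bigl(\E_{a\in A}\,g(a)\bigr)^2.
\end{equation}
Put $t_0=t/2$, $t_{j+1}=t_j^2/2$ and $A_j=\{h:|h|\le2^jL,\ g(h)\ge t_j\}$. These sets increase with $j$. The difference of two random elements of $S$ has atoms at most $1/|S|$ and lies in $A_0$ with probability at least $t/2$. Thus $|A_0|\ge t|S|/2$.

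Let $\zeta'$ be a small absolute multiple of $\zeta$. For some $j\le2/\zeta'$ we have $|A_{j+1}|\le L^{\zeta'}|A_j|$. By \eqref{pd}, at least $t_{j+1}|A_j|^2$ pairs from $A_j$ have their difference in $A_{j+1}$. So $a_1-a_2=a_3-a_4$ has at least $t_{j+1}^2|A_j|^4/|A_{j+1}|\ge L^{-2\zeta'}|A_j|^3$ solutions in $A_j$, provided $\tau_1$ is small. The Balog--Szemer\'edi--Gowers theorem gives $B_1\subset A_j$ of the required size and doubling, and \eqref{pd} gives $\Phi_\mu(B_1,X_2,\dots,X_k)\ge t_j^2$.
\end{proof}

For variables that are dense in an interval, Weyl's method places the large values of $\Phi$ near rationals. We need in addition one denominator that serves a set of measure polynomial in $t$, with no loss depending on the density.

\begin{lem}\label{dense}
For $p\ge2$ there is $A=A(p)$ such that the following holds. Let $0<\upsilon<1/A$, let $N$ be large in terms of $p$ and $\upsilon$, and put $\Delta=N^\upsilon$. Suppose that $Y_1,\dots,Y_p$ take values in $[N]$ and have atoms at most $\Delta/N$. If $\mu$ is a probability measure with $\Phi_\mu(Y_1,\dots,Y_p)\ge t\ge1/\Delta$, then there is $1\le q\le\Delta^A$ with
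\[
\mu\bigl(\cB(q,\Delta^A/N)\bigr)\gg_p t^3 .
\]
\end{lem}
\begin{proof}
Put $D=\Delta^{2p+3}$ and $\mathfrak M=\{x:\Phi(x;Y_1,\dots,Y_p)\ge t/2\}$. The integral of $\Phi$ over $\mathfrak M$ is at least $t/2$.

Let $x\in\mathfrak M$. Dirichlet's theorem gives a reduced fraction $a/b$ with $b\le N^p/D$ and $|x-a/b|\le D/(bN^p)\le b^{-2}$. By Lemma \ref{box}(c), \eqref{square}, the divisor bound and \cite[Lemma 2.2]{Va},
\begin{align*}
\Delta^{-2p-2}\le\Phi(x;[N],\dots,[N])&\le\frac pN+N^{-p+o(1)}\sum_{1\le n\le N^{p-1}}\min\Bigl(N,\frac1{\|nx\|}\Bigr)\\
&\le N^{o(1)}\Bigl(\frac1b+\frac1N+\frac b{N^p}\Bigr).
\end{align*}
The last two terms in the final bracket are at most $1/D$. Therefore
\begin{equation}\label{major}
b\le D,\qquad|x-a/b|\le D/N^p .
\end{equation}

Next we cut the law of $Y_i$ into pieces. Split $[N]$ into at most $2D$ intervals of diameter at most $N/D$. On each interval do the following, for as long as the part $\lambda$ of the law remaining there has mass at least $D^{-2}$. Start with the residue class $\Z$ modulo $1$. Whenever the current class, modulo $g$ say, has a subclass modulo $gn$ with $2\le n\le D$ that carries more than a fraction $n^{-1+1/(8p)}$ of its $\lambda$-mass, pass to that subclass. A class modulo $g$ reached in this way has mass at least $D^{-2}g^{-1+1/(8p)}$. If $g\le N$, its mass is also at most $2\Delta/g$, whence $g\le D^{24p}$. Since $D^{24p+1}\le N$ for $A$ large, induction shows that $g\le D^{24p}$ throughout. So the refinement stops. Remove the restriction of $\lambda$ to the final class as a piece, and repeat.

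Apart from mass at most $2/D$, the law of $Y_i$ is now a mixture of laws of variables $z+gZ$ whose supports have diameter at most $N/D$, where $g\le D^{24p}$ and
\begin{equation}\label{spread}
\mathbb P(Z\equiv c \bmod n)\le n^{-1+1/(8p)}\qquad\text{for all }c\text{ and all }n\le D.
\end{equation}
By Lemma \ref{box}(b), we can choose one piece $z_i+g_iZ_i$ for each $i$ so that, with $g=g_1\cdots g_p$,
\[
\int_{\mathfrak M}\Phi(gx;Z_1,\dots,Z_p)\,d\mu(x)\ge\frac t2-\frac{2p}D.
\]
By \eqref{major} and the bound on the diameters, replacing $x$ by $a/b$ changes the integrand by at most $2\pi D^{1-p}$. Hence $\Phi(ga/b;Z_1,\dots,Z_p)\ge t/8$ on a subset of $\mathfrak M$ of measure at least $t/8$.

Let $n\le D$ be the denominator of $ga/b$ in lowest terms. Reduce the $Z_i$ modulo $n$ and compare them with uniform residues, using \eqref{spread} and Lemma \ref{box}(c). For independent uniform residues $u_2,\dots,u_p$ we get
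\[
\Phi(ga/b;Z_1,\dots,Z_p)\le n^{1/4}\,\mathbb P(n\mid u_2\cdots u_p)\le n^{1/4}\sum_{n_2\cdots n_p=n}\frac1n\ll_p n^{-1/2}.
\]
Thus $n\ll_pt^{-2}$ on our subset, and a single value of $n$ occurs on a set of measure $\gg_pt^3$. By \eqref{major}, $q=ng$ has the required property.
\end{proof}

\section{Main bootstrapping lemma}\label{sec:boot}

\begin{defn}
A \emph{progression} of rank $\rho$, with integer generators $v_1,\dots,v_\rho$ not all zero and real sides $N_1,\dots,N_\rho\ge1$, is the set
\[
P=\{n_1v_1+\dots+n_\rho v_\rho:\ n_a\in\Z,\ |n_a|\le N_a\}.
\]
We write $\vol(P)=N_1\cdots N_\rho$, and $P(T)$ for the progression with the same generators and sides $TN_a$.
\end{defn}

The goal of this section is the following inverse theorem.

\begin{lem}[Bootstrap lemma]\label{boot}
Let $0<\beta<1$, $k>1/\beta$ and $\epsilon>0$. There are $m,C,c,\tau_1>0$ such that the following holds for large $L$. Let $S\subset[L,2L]$ with $|S|\ge L^\beta$, and let $\mu$ be a probability measure with $\int|F_k|\,d\mu\ge t$, where $L^{-\tau_1}\le t\le\frac12$. Then there are progressions $P_1,\dots,P_k\subset[-L^{1+\epsilon},L^{1+\epsilon}]$ of rank at most $m$ with $\prod_i|P_i|\ge L^{k\beta-\epsilon}$, and a set $\Omega\subset\T$ with $\mu(\Omega)\ge t^C$, such that
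\[
\|nx\|\le L^{-c}\qquad\text{for all }x\in\Omega,\ n\in P_1\cdots P_k.
\]
\end{lem}

We may assume that $\epsilon$ is small in terms of $k$ and $\beta$, and it suffices to prove the lemma with $O_k(\epsilon)$ in place of $\epsilon$. We choose positive parameters in the order
\[
\epsilon,\quad\eta,\quad\theta,\quad\omega,\quad\zeta,\quad\tau_1,
\]
each sufficiently small in terms of $k,\beta$ and its predecessors, with $R=1/\omega$ an integer. Constants in $O(\omega)$ and $O(\zeta)$ may depend only on quantities chosen before $\omega$ and $\zeta$ respectively. We write $a\lesssim b$ for $a\le L^{O(\zeta)}b$, and $a\approx b$ for $a\lesssim b\lesssim a$. The next two lemmas will be applied a number of times bounded in terms of $k,\epsilon,\eta$, so these conventions survive the iteration.

A variable with support $B$ is \emph{flat} if its atoms are $\lesssim1/|B+B|$. Equivalently, $|B+B|\lesssim|B|$ and its atoms are $\lesssim1/|B|$. A set $B$ \emph{absorbs} $P$ if $|B+P|\le L^{O(\omega)}|B|$.

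\begin{lem}[The $(i,j,\xi)$-transform]\label{transform}
Let $X_1,\dots,X_k$ be flat, with supports $B_1,\dots,B_k$, and suppose that $\Phi_\mu(X_1,\dots,X_k)\ge u>0$ with $u^2\ge2L^{-\zeta}$. Let $i\ne j$ and let $\xi$ be a positive integer. One can replace $X_i,X_j$ by flat variables with supports $B_i^*=B_i+\xi\cdot B_i$ and $B_j^*\subset B_j$ so that:
\begin{enumerate}
\item[(a)] the new value of $\Phi_\mu$ is at least $u^2/2$;
\item[(b)] $|B_j^*|\approx|K_\xi(B_j)|\approx|B_j|^2/|B_j+\xi\cdot B_j|$;
\item[(c)] if $B_j$ absorbs $v\cdot I_{\xi N}$, then $B_j^*$ absorbs $v\cdot I_N$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\widetilde X_i,\widetilde X_j$ be independent copies of $X_i,X_j$. Put $X_i^*=X_i+\xi\widetilde X_i$. By Lemma \ref{kernel} its atoms are $\lesssim|K_\xi(B_i)|/|B_i|^2\lesssim1/|B_i^*+B_i^*|$, so it is flat. Let $X_j^w$ be $X_j$ conditioned on $\widetilde X_j-\xi X_j=w$, and let $\pi_w$ be the probability of this event.

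Fix $y=x\prod_{n\ne i,j}h_n$ and put $g(h)=|\E e(yhX_i)|^2$. Then $|\E e(yhX_i^*)|^2=g(h)g(\xi h)$. The function $G(h,h')=g(h)g(h')$ is positive definite on $\Z^2$. Hence the mean of $G$ at the difference of two independent copies of a random vector is a convex function of the law of that vector. Apply this to $(X_j,\widetilde X_j)$, decomposed according to $w$. Two copies with the same $w$ differ by a vector of the form $(h,\xi h)$. We obtain
\[
\sum_w\pi_w\,\Phi(y;X_i^*,X_j^w)\ge\Phi(y;X_i,X_j)^2 .
\]
Averaging over $y$ and using Cauchy--Schwarz, the mean over $w$ of the new $\Phi_\mu$ is at least $u^2$.

Write $B=B_j$ and $K=K_\xi(B)$. The values $w$ with $\pi_w<L^{-\zeta}/|B-\xi\cdot B|$ have total probability at most $u^2/2$, so (a) holds for some other $w$. We replace $X_j$ by this $X_j^w$. Its support $B_j^*$ lies in $B$ and in a translate of $K$. By Lemma \ref{kernel}, its atoms are $\lesssim|B-\xi\cdot B|/|B|^2\lesssim1/|K+K|$. Thus it is flat, and (b) holds.

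For (c), put $B'=B+v\cdot I_{\xi N}$. Ruzsa covering and the Pl\"unnecke--Ruzsa inequality give $|B'+B'|\le L^{O(\omega)}|B|$. Also $B\subset B'$ and $K+v\cdot I_N\subset K_\xi(B')$. So by Lemma \ref{kernel} and (b),
\[
|B_j^*+v\cdot I_N|\le|K_\xi(B')|\le L^{O(\omega)}\frac{|B'|^2}{|B'+\xi\cdot B'|}\le L^{O(\omega)}\frac{|B|^2}{|B+\xi\cdot B|}\le L^{O(\omega)}|B_j^*|.\qedhere
\]
\end{proof}

For a well-chosen $\xi$, the enlarged set absorbs many arithmetic progressions.

\begin{lem}\label{pencil}
Let $B\subset[-L^2,L^2]$ satisfy $|B+B|\lesssim|B|$, and let $N$ be a positive integer. There are $1\le\xi\le(R+1)N$ and $V\subset R!\cdot(2B-2B)$ with $|V|\ge L^{-4\omega}|K_\xi(B)|$ such that $B+\xi\cdot B$ absorbs $v\cdot I_N$ for every $v\in V$.
\end{lem}
\begin{proof}
Write $K_\xi=K_\xi(B)$ and $W_\xi=B+\xi\cdot B$, and let $A_\xi$ be the $(2R\,R!)$-fold sumset of $W_\xi-W_\xi$. For $\xi_0,u\in[N]$ put
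\[
\xi_j=\xi_0+ju,\qquad U_j=K_{\xi_0}+\dots+K_{\xi_{j-1}}.
\]
Since $|U_{R+1}|\le L^3$, there is $1\le j\le R$ with $|U_j+K_{\xi_j}|\le L^{3\omega}|U_j|$. Then $K_{\xi_j}$ is covered by at most $L^{3\omega}$ translates of $U_j-U_j$. For $i<j$ and $h\in K_{\xi_i}$,
\[
(j-i)uh=\xi_jh-\xi_ih\in\xi_j\cdot(B-B)+(B-B)=W_{\xi_j}-W_{\xi_j}.
\]
As $j-i$ divides $R!$, it follows that $R!u\cdot(U_j-U_j)\subset A_{\xi_j}$.

The pair $(j,\xi_j)$ takes at most $R(R+1)N$ values, and together with $u$ it determines $\xi_0$. So there is one $\xi\le(R+1)N$ such that, for at least $N/(R(R+1))$ values of $u\in[N]$, the set $R!u\cdot K_\xi$ is covered by at most $L^{3\omega}$ translates of $A_\xi$. For each such $u$, at least $L^{-3\omega}|K_\xi|$ elements $h\in K_\xi-K_\xi$ satisfy $R!uh\in2A_\xi$.

By Lemma \ref{kernel}, $|K_\xi-K_\xi|\lesssim|K_\xi|$. By averaging, for at least $L^{-4\omega}|K_\xi|$ elements $h\in K_\xi-K_\xi$, the set $J_h=\{u\in[N]:R!uh\in2A_\xi\}$ has size at least $L^{-4\omega}N$. Let $V$ consist of the corresponding numbers $v=R!h$. By Ruzsa covering, $I_N$ is covered by at most $3L^{4\omega}$ translates of $J_h-J_h$. Hence $v\cdot I_N$ is covered by as many translates of $4A_\xi$. Finally $|W_\xi+4A_\xi|\lesssim|W_\xi|$, by Lemma \ref{kernel} and the Pl\"unnecke--Ruzsa inequality.
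\end{proof}

\begin{proof}[Proof of Lemma \ref{boot}]
By Lemmas \ref{box}(a) and \ref{regular}, there are flat variables $X_1,\dots,X_k$ with $\Phi_\mu\ge t^{O(1)}$, whose supports $B_i\subset[-O(L),O(L)]$ satisfy $d_i:=\log_L|B_i|\ge\beta-\zeta$. We shall apply at most $10k/(\epsilon\eta^2)$ transforms, all with $\xi\le L^\theta$. Within this budget the supports stay in $[-L^{1+\epsilon},L^{1+\epsilon}]$, as $\theta$ is small. We also keep $\Phi_\mu\ge t^{O(1)}$, and Lemma \ref{transform} remains applicable because $\tau_1$ is chosen last.

\smallskip
\emph{Step 1: making the supports nearly invariant under dilation.}
Call $i$ \emph{active} if $d_i\ge\epsilon$. Put
\[
\delta_i(\xi)=\log_L\frac{|B_i+\xi\cdot B_i|}{|B_i|},\qquad\Psi=\sum_{i=1}^k(d_i+\epsilon d_i^2).
\]
The transforms in this step will increase $\Psi$. Since $d_i\le1+2\epsilon$, we therefore always have
\begin{equation}\label{total}
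\sum_id_i\ge k\beta-5k\epsilon .
\end{equation}
As $k\beta>1$, at least two indices are active at all times.

Suppose that $\delta_i(\xi)>\eta$ for some active $i$ and some positive integer $\xi\le L^\theta$, and take such a pair with $\xi$ least. Then $\xi\ge2$, by flatness. For every $j$, the set $B_j+\xi\cdot B_j$ lies in a translate of $2(B_j+(\xi-1)\cdot B_j)$. So Lemma \ref{kernel} gives
\begin{equation}\label{cont}
\delta_j(\xi)\le\delta_j(\xi-1)+O(\zeta)\le2\eta\qquad\text{for all active }j.
\end{equation}
Choose an active $j\ne i$. Up to $O(\zeta)$, the $(i,j,\xi)$-transform and the $(j,i,\xi)$-transform change $(d_i,d_j)$ by the opposite vectors $\pm(\delta_i(\xi),-\delta_j(\xi))$. The mean of the two changes in $\Psi$ is thus
\[
\epsilon\bigl(\delta_i(\xi)^2+\delta_j(\xi)^2\bigr)+O(\zeta)\ge\epsilon\eta^2/2 .
\]
Apply the better transform, and repeat. Since $0\le\Psi\le4k$, we stop after at most $8k/(\epsilon\eta^2)$ transforms. By \eqref{cont}, no $d_i$ ever falls below $\epsilon/2$.

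From now on $B_i$ and $d_i$ denote the values at the end of this step. Number the active indices $1,\dots,p$, where $p\ge2$. For $i\le p$ and $\xi\le L^\theta$ we have $|B_i+\xi\cdot B_i|\le L^{d_i+\eta}$. By Lemma \ref{kernel},
\begin{equation}\label{loss}
B\subset B_i,\quad|B|\ge L^{d_i-a}\quad\Longrightarrow\quad|K_\xi(B)|\ge L^{d_i-2a-\eta}.
\end{equation}

\smallskip
\emph{Step 2: creating arithmetic progressions.}
Put $N=\lfloor L^{\theta/4}\rfloor$. For $i=1,\dots,p-1$ in turn, apply Lemma \ref{pencil} to $B_i$ with $N^3$ in place of $N$, obtaining $\xi_i$ and $V_i$, and perform the $(i,p,\xi_i)$-transform. Then apply Lemma \ref{pencil} with length $N$ to the current support of $X_p$, obtaining $\xi_p$ and $V_p$, and perform the $(p,1,\xi_p)$-transform. All the $\xi_i$ are at most $L^\theta$. Lemma \ref{transform}(b) and at most $p$ uses of \eqref{loss} give
\[
|V_i|\ge L^{d_i-O_k(\eta)}\ge L^{d_i-\epsilon/2}\qquad(i\le p).
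\]
For each $i\le p$, the support of $X_i$ now absorbs $v\cdot I_N$ for all $v\in V_i$. For $i=1$ this uses Lemma \ref{transform}(c) and $\xi_pN\le N^3$.

\smallskip
\emph{Step 3: the progressions $P_i$.}
Put $N'=\lfloor N^{1/(2k)}\rfloor$. For $i\le p$, choose a maximal sequence $v_1,\dots,v_\rho$ in $V_i$ for which the sums $\sum n_av_a$ with $|n_a|\le N'$ are distinct, and let $P_i$ be the set of these sums. Counting gives $1\le\rho\le m=O_k(1/\theta)$. By maximality, every $v\in V_i$ has $nv\in2P_i$ for some $1\le n\le2N'$. Hence $|V_i|\le2^{m+1}N'|P_i|$, and $|P_i|\ge L^{d_i-\epsilon}$.

For $i>p$, flatness gives $\mathbb P(h_i=0)\lesssim L^{-\epsilon/2}$. So we can fix non-zero values of $h_{p+1},\dots,h_k$, with product $h$, such that
\[
\int\Phi(hx;X_1,\dots,X_p)\,d\mu(x)\ge2t_1,\qquad t_1=t^{O(1)}.
\]
Put $P_i=\{0,\pm h_i\}$ for $i>p$. All the $P_i$ lie in $[-L^{1+2\epsilon},L^{1+2\epsilon}]$, and $\prod_i|P_i|\ge L^{k\beta-6k\epsilon}$ by \eqref{total}.

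\smallskip
\emph{Step 4: the set $\Omega$.}
Start with $\Omega=\{x:\Phi(hx;X_1,\dots,X_p)\ge t_1\}$, which has measure at least $t_1$. We shrink it once for each of the at most $m^p$ tuples $\mathbf v=(v_1,\dots,v_p)$ in which $v_i$ is a generator of $P_i$.

Given $\mathbf v$, let $\mu'$ be $\mu$ conditioned on the current $\Omega$. Partition $\Z$ into blocks $z+v_i\cdot[N]$. If $B$ is the support of $X_i$, every block meeting $B$ lies in $B+v_i\cdot I_N$, so there are at most $L^{O(\omega)}|B|/N$ such blocks. Thus, apart from blocks of total probability at most $L^{-\omega}$, the variable $X_i$ conditioned on a block has the form $z+v_iY_i$, where $Y_i\in[N]$ has atoms at most $L^{O(\omega)}/N$. By Lemma \ref{box}(b), some choice of such blocks gives
\[
\int\Phi(hv_1\cdots v_px;Y_1,\dots,Y_p)\,d\mu'(x)\ge t_1/2.
\]
Apply Lemma \ref{dense} to the image of $\mu'$ under multiplication by $hv_1\cdots v_p$, with $L^\omega\le\Delta\le L^{O(\omega)}$. We obtain $q_{\mathbf v}\le L^{O(\omega)}$ such that
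\[
\|q_{\mathbf v}hv_1\cdots v_px\|\le L^{O(\omega)}/N
\]
on a subset of $\Omega$ of relative measure $\gg t_1^3$. Replace $\Omega$ by this subset.

At the end $\mu(\Omega)\ge t^{O(1)}$. Let $q=\prod_{\mathbf v}q_{\mathbf v}\le L^{O(\omega)}$. Expanding $n\in P_1\cdots P_k$ in the generators, we get
\[
\|qnx\|\le m^k(N')^kL^{O(\omega)}/N\le N^{-1/4}\qquad(x\in\Omega).
\]
Replacing $P_1$ by $q\cdot P_1$ completes the proof.
\end{proof}

\section{Ranks of progressions}\label{sec:rank}

We now find a long arithmetic progression in a bounded sumset of $P_1\cdots P_k$. Implied constants in this section depend only on $k$ and on the ranks. We use the following consequence of Minkowski's second theorem (see \cite[Chapter 3]{TV}). If a symmetric convex body $\cK$ has successive minima $\lambda_1,\dots,\lambda_n$ with respect to a lattice $\Lambda$ of rank $n$, then
\begin{equation}\label{count}
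|\cK\cap\Lambda|\asymp\prod_{a=1}^n\max(1,1/\lambda_a).
\end{equation}

To a progression $P$ of rank $\rho$ we attach the box $\cK=\prod_a[-N_a,N_a]$ and the linear form $\pi(n)=\sum_an_av_a$. The \emph{relation lattice} $\Z^\rho\cap\ker\pi$ has rank $\rho-1$. Let $\sigma_1\le\dots\le\sigma_{\rho-1}$ be the successive minima of $\cK$ with respect to it.

\begin{lem}\label{geom}
\begin{enumerate}
\item[(a)] For $T\ge1$ we have $|P(T)|\asymp T\vol(P)\prod_{a<\rho}\min(T,\sigma_a)$. In particular, if $P\subset[-H,H]$ then $\vol(P)\sigma_1\cdots\sigma_{\rho-1}\ll H$.
\item[(b)] Let $1\le s<\rho$ and $T\ge\max(1,\sigma_s)$. There is a progression $Q$ of rank $\rho-s$ with $Q(T)\subset P(2\rho T)$ and $|Q|\gg|P(T)|/T^{\rho-s}$. If $P\subset[-H,H]$, then $Q\subset[-O(H),O(H)]$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Considering the fibers of $\pi$ gives
\[
|T\cK\cap\Z^\rho|\le|P(T)|\,|2T\cK\cap\Z^\rho\cap\ker\pi|\le|3T\cK\cap\Z^\rho| .
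\]
Now use \eqref{count}. For the second claim, note that $P(T)\subset[-2TH,2TH]$ and let $T\to\infty$.

(b) Take independent relations $w_1,\dots,w_s\in T\cK$. Let $\Lambda'$ and $\cK'$ be the images of $\Z^\rho$ and $\cK$ in the quotient of $\R^\rho$ by their span. The form $\pi$ descends to this quotient. Choose independent vectors $e_1,\dots,e_{\rho-s}\in\Lambda'$ realizing the successive minima $\lambda_a$ of $\cK'$. We have $\lambda_a\le1$, since $\cK$ contains the standard basis. Let $Q$ have generators $\pi(e_a)$ and sides $1/\lambda_a$.

The set $\Gamma=\{\sum n_ae_a:n_a\in\Z,\ |n_a|\le T/\lambda_a\}$ lies in $\rho T\cK'$. Each of its points has a real lift in $\rho T\cK$ and an integer lift, and these differ by a real combination of $w_1,\dots,w_s$. Reducing the coefficients modulo $1$, we find an integer lift in $2\rho T\cK$. Thus $Q(T)\subset P(2\rho T)$. The last assertion follows, because $\lfloor T\rfloor\cdot Q\subset Q(T)$.

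By \eqref{count}, $|\Gamma|\gg|(\rho+1)T\cK'\cap\Lambda'|$. So by Ruzsa covering, $T\cK'\cap\Lambda'$ is covered by $O(1)$ translates of $\Gamma-\Gamma$. Hence $|P(T)|\ll|Q(2T)|\ll T^{\rho-s}|Q|$.
\end{proof}

Suppose that $P_i$ has generators $v_{i,a}$ and sides $N_{i,a}$. Let $\Pi=\Pi(P_1,\dots,P_k)$ be the progression with generators $v_{1,a_1}\cdots v_{k,a_k}$ and corresponding sides $N_{1,a_1}\cdots N_{k,a_k}$. Then
\begin{equation}\label{tensor}
P_1\cdots P_k\subset\Pi,\qquad\Pi(O(1))\subset O(1)\,(P_1\cdots P_k).
\end{equation}
Indeed, if $N_1,\dots,N_k\ge1$, mixed radix expansion writes every integer of size $O(N_1\cdots N_k)$ as a sum of $O(1)$ products $n_1\cdots n_k$ with $|n_i|\le N_i$.

\begin{prop}\label{rank}
Let $k\ge2$ and $r,m\ge1$ be integers, let $\alpha>\frac{k(r+1)}{kr+1}$, and let $H$ be large in terms of these. If $P_1,\dots,P_k\subset[-H,H]$ have rank at most $m$ and $\prod_i|P_i|\ge H^\alpha$, then there are positive integers $q$ and $M\gg H^{\alpha/r}$ with
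\[
q\cdot I_M\subset O(1)\,(P_1\cdots P_k).
\]
\end{prop}
\begin{proof}
A \emph{reduction} of the tuple $(P_i)$ is a tuple of progressions $(Q_i)$ with a smaller sum of ranks such that
\[
Q_i\subset[-O(H),O(H)],\qquad\prod|Q_i|\gg\prod|P_i|,\qquad Q_1\cdots Q_k\subset O(1)\,(P_1\cdots P_k).
\]
At most $km$ reductions can follow one another. It therefore suffices to show that a tuple in $[-O(H),O(H)]$ with $\prod|P_i|\gg H^\alpha$ either has a reduction or satisfies the conclusion.

If some $P_i$ has a non-zero relation in its box, Lemma \ref{geom}(b) with $s=T=1$ gives a reduction. So assume that this is not the case. Then all generators are non-zero, $|P_i|\asymp\vol(P_i)$, and
\[
\cV:=\prod_i\vol(P_i)\gg H^\alpha.
\]
Let $\rho$ be the largest rank. If $\rho\le r$, take the longest side of each $P_i$ and apply \eqref{tensor} to get the conclusion. Assume from now on that $\rho\ge r+1$.

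List the sides of $P_i$ as $N_{i,1}\ge\dots\ge N_{i,\rho}$, padding the list with ones if the rank is less than $\rho$. Number the progressions so that $P_1$ has rank $\rho$ and $N_{1,\rho}=\max_iN_{i,\rho}$. Put
\[
T_\ell=\prod_{j=2}^kN_{j,\ell}\qquad(1\le\ell\le\rho).
\]
Then $\cV=\vol(P_1)T_1\cdots T_\rho$, and
\[
T_\rho\le\Bigl(\prod_{i=1}^kN_{i,\rho}\Bigr)^{\frac{k-1}k}\le\cV^{\frac{k-1}{k(r+1)}}.
\]
Let $1<\sigma_1\le\dots\le\sigma_{\rho-1}$ be the minima attached to $P_1$. If $\sigma_s>T_{\rho-s}$ for every $s$, then Lemma \ref{geom}(a) gives $\cV\ll HT_\rho$. This implies $\cV\ll H^{k(r+1)/(kr+1)}$, contrary to the choice of $\alpha$.

So there is a least $s$ with $\sigma_s\le T_{\rho-s}$. Put $T=\sigma_s$. Let $\ell=\rho$ if $T\le T_\rho$, and $\ell=\rho-s$ otherwise. In both cases
\begin{equation}\label{gain}
T\le T_\ell,\qquad T_{\ell+1}\cdots T_\rho\le\sigma_1\cdots\sigma_s.
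\end{equation}
Indeed, in the first case the product on the left is empty. In the second case, $T_{\rho-a}<\sigma_a$ for $1\le a<s$, and $T_\rho<\sigma_s$.

Let $Q_1$ be given by Lemma \ref{geom}(b) for $P_1,s,T$. By part (a) of that lemma,
\[
|Q_1|\gg\vol(P_1)\sigma_1\cdots\sigma_s.
\]
For $j\ge2$, obtain $Q_j$ from $P_j$ by deleting all generators after the first $\ell$. It still has no non-zero relation in its box, so $\prod_{j\ge2}|Q_j|\asymp T_1\cdots T_\ell$. By \eqref{gain}, $\prod_i|Q_i|\gg\cV$.

It remains to compare the product sets. By \eqref{gain} we can write $T=u_2\cdots u_k$ with $1\le u_j\le N_{j,\ell}$. The sides of $Q_j^-=Q_j(1/u_j)$ are still at least $1$, and
\[
\Pi(Q_1,\dots,Q_k)=\Pi(Q_1(T),Q_2^-,\dots,Q_k^-).
\]
Moreover $Q_1(T)\subset P_1(2\rho T)$, and $P_1(2\rho T)Q_2^-\cdots Q_k^-\subset\Pi(P_1,\dots,P_k)(2\rho)$. Two applications of \eqref{tensor} now show that $(Q_i)$ is a reduction.
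\end{proof}

\section{The main granulation estimate}

\begin{prop}\label{gran}
Let $\beta,k,r,\gamma$ be as in Theorem \ref{main}. There are $C_1,\tau_1>0$ such that the following holds for large $L$ and every $S\subset[L,2L]$ with $|S|\ge L^\beta$. If $\mu$ is a probability measure with $\int|F_k|\,d\mu\ge t$, where $L^{-\tau_1}\le t\le\frac12$, then there is $1\le q\le L^{k-\gamma}$ with
\[
\mu\bigl(\cB(q,L^{-\gamma})\bigr)\ge t^{C_1}.
\]
\end{prop}
\begin{proof}
By \eqref{defr} we can choose $\epsilon>0$ so small that
\[
\alpha:=\frac{k\beta-\epsilon}{1+\epsilon}>\frac{k(r+1)}{kr+1},\qquad\frac{k\beta-\epsilon}r>\gamma+k\epsilon.
\]
Take $P_1,\dots,P_k$ and $\Omega$ from Lemma \ref{boot}, and apply Proposition \ref{rank} with $H=L^{1+\epsilon}$. We obtain $q\cdot I_M\subset O(1)(P_1\cdots P_k)$ with $M\gg L^{(k\beta-\epsilon)/r}$. In particular $qM\ll H^k$, so $q\le L^{k-\gamma}$.

For $x\in\Omega$ and $1\le n\le M$ we have $\|nqx\|=O(L^{-c})<\frac14$. This forces $M\|qx\|<\frac14$, since otherwise the least $n$ with $n\|qx\|\ge\frac14$ would have $\|nqx\|\ge\frac14$. Hence $\Omega\subset\cB(q,L^{-\gamma})$.
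\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{long}}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\gamma<\gamma'<k\beta/r$, take $C_1,\tau_1$ from Proposition \ref{gran} for $\gamma'$, and let $\tau_0=\min(\gamma'-\gamma,\tau_1/3)$. Put $t=L^{-\tau}$. Let $\lambda$ be a probability measure, $0<|n|<L^\tau$ and $u\ge t^2$. Applying the proposition to the image of $\lambda$ under $x\mapsto nx$, we see that
\begin{equation}\label{step}
\int|F_k(nx)|\,d\lambda\ge u\quad\Longrightarrow\quad\lambda\bigl(\cB(q,L^{-\gamma'})\bigr)\ge(u/2)^{C_1}\ \text{ for some }q\le L^{k-\gamma}.
\end{equation}

Start with $E=\emptyset$. Suppose that \eqref{equi} fails for $\mu_1=\mu|_{\T\setminus E}$. Then $\mu_1$ has mass greater than $t$, and \eqref{step} applies to its normalization with $u=t$. Add the resulting set $\cB(q,L^{-\gamma})$ to $E$, and repeat. Each step removes mass at least $(t/2)^{C_1+1}$ from $\mu_1$, and more than $t$ remains before the last step. So the process ends after $l$ steps, where
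\[
l<1+(1-t)(2/t)^{C_1+1}\le t^{-C}
\]
for a suitable $C$. The last inequality is clear for $t\le\frac12$, and for $t>\frac12$ it follows from $t^{-C}\ge1+C(1-t)$.

Now suppose that $L^\tau\ge\log L$. Let $\mathcal L$ be the set of $x$ with $|F_k(nx)|>t$ for some $1\le n<L^\tau$. Choose $O(L^{2k})$ points of $\mathcal L$ such that every point of $\mathcal L$ is within $L^{-2k}$ of one of them. The uniform measure on any non-empty set of chosen points satisfies the hypothesis of \eqref{step} for some $n$, with $u=t^2$. By greedy selection, all chosen points are covered by $O(t^{-2C_1}\log L)$ sets $\cB(q_i,L^{-\gamma'})$. This number is less than $t^{-C}$ if $C$ is large. Since $L^{-\gamma'}+q_iL^{-2k}<L^{-\gamma}$, the sets $\cB(q_i,L^{-\gamma})$ cover $\mathcal L$. Their union therefore works for every $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
For fixed $s\in S$, the number of $s'\in S$ with $\gcd(s,s')>G$ is at most $\sum_{g\mid s,\,g>G}2L/g\le L^{1+o(1)}/G$. This shows that $G=L^{1-\beta+2\epsilon}$ is always admissible.

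We have $\beta>2/(k_0+1)$ and $k_0\beta>1$. So Proposition \ref{gran} holds for $k_0$ steps with $r=1$ and some $\gamma>1$. If $\int|F_k|\,d\mu\ge t$, with $t$ in the range of that proposition, then it applies to $\nu_S^{*(k-k_0)}*\mu$. This measure therefore gives mass at least $t^{C_1}$ to a set $\cB(q,\delta)$ with $q\le L^{k_0-1}$ and $\delta<1/(4L)$.

We undo the remaining convolutions one at a time. Suppose that $(\nu_S*\lambda)(\cB(q,\delta))\ge u$ for a probability measure $\lambda$, where $\delta<1/(4L)$ and $u^2\ge2L^{-\epsilon}$. By Cauchy--Schwarz,
\[
\E_{s,s'\in S}\ \lambda\{x:\|qsx\|<\delta,\ \|qs'x\|<\delta\}\ge u^2.
\]
So this set has measure at least $u^2/2$ for some pair with $g=\gcd(s,s')\le G$. For $x$ in the set, let $a,a'$ be the integers nearest to $qsx,qs'x$. Then $|s'a-sa'|<4L\delta<1$. Hence $a/s=a'/s'$, and the denominator of this fraction divides $g$. It follows that
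\[
\lambda\bigl(\cB(qg,\delta g/s)\bigr)\ge u^2/2 .
\]
In this step $q$ grows by a factor of at most $G$, the parameter $\delta$ does not increase, and the radius $\delta/q$ is divided by $s\ge L$.

After $k-k_0$ steps we have proved the following, for all $t\le\frac12$ exceeding a small negative power of $L$. If $\int|F_k|\,d\mu\ge t$, then $\mu$ gives mass at least $t^{O(1)}$ to the $\frac1N$-neighborhood of a subgroup of order at most $M/L$. Taking the preimage under $x\mapsto nx$ with $0<|n|<L$ keeps the order below $M$ and does not increase the radius. The removal procedure in the proof of Theorem \ref{main} now finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:ex}

In both constructions below, $\|s_1\cdots s_kx\|\le\frac16$ for all $s_1,\dots,s_k\in S$ and $\mu$-almost all $x$. Then $\operatorname{Re}F_k\ge\frac12$ almost everywhere, so the hypothesis on $\mu_1$ forces $\mu_2(\T)\ge\frac12$. Let $\mathcal U$ be the $\frac1N$-neighborhood of a $\frac1M$-separated set, where $M\ge1$ and $N\ge L^\gamma M$. It suffices to bound $\mu(\mathcal U)$ by a fixed negative power of $L$. Let $H$ be a large integer.

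\smallskip
\emph{The case $r=1$.} Put $d=\lfloor H^{1/\beta-1}\rfloor$, $L=dH$ and $S=d\cdot\{H,\dots,2H\}$. Then $|S|>H\ge L^\beta$ and $H\asymp L^\beta$. Let $\mu$ be normalized Lebesgue measure on the union of the $d^k$ intervals $a/d^k+[0,(2L)^{-k}/6]$. Each interval meets $O(1+ML^{-k})$ of the balls forming $\mathcal U$. On the other hand, there are at most $M$ balls, each of mass $O(1/N+d^{-k})$. Hence
\begin{equation}\label{ex1}
\mu(\mathcal U)\ll\frac MN+\min\Bigl(\frac{L^k}N,\frac M{d^k}\Bigr)\le\frac MN+\Bigl(\frac{H^kM}N\Bigr)^{1/2}\ll L^{-(\gamma-k\beta)/2}.
\end{equation}

This set $S$ is $(2,\beta)$-regular, and the first inequality in \eqref{ex1} holds for all $N\ge M\ge1$. If $N=L^U$ and $M=N^{1-\kappa}$ with $\kappa>\beta$, then either $U>k$ or $U(1-\kappa)<k(1-\beta)$, and that inequality again gives a negative power of $L$. This proves the claim about $\kappa$ made after Theorem \ref{long}.

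\smallskip
\emph{The case $r\ge2$.} Define $u$ by $\beta(1+(r-1)u)=r$. The hypothesis on $\beta$ says that $u>k$. Put
\[
T=\lfloor H^u\rfloor,\qquad L=HT^{r-1},\qquad S=\Bigl\{L+\sum_{j=0}^{r-1}a_jT^j:\ a_j\in\{0,\dots,H-1\}\Bigr\}.
\]
Then $S\subset[L,2L]$, $|S|=H^r\ge L^\beta$ and $H\asymp L^{\beta/r}$. Let
\[
J=\Bigl\lfloor\frac{T}{12(r+1)^kH^k}\Bigr\rfloor\asymp H^{u-k},
\]
and let $\mu$ be the law of $x=\sum_{j\ge1}c_jT^{-j}$, where the digits $c_j$ are independent and uniform in $\{0,\dots,J-1\}$. We have $\|T^jx\|\le2J/T$ for all $j\ge0$. Every product $s_1\cdots s_k$ is a sum of at most $(r+1)^kH^k$ powers of $T$, so $\|s_1\cdots s_kx\|\le\frac16$, as required.

Condition on all digits except $c_j$. Then $x$ is uniform on an arithmetic progression with $J$ terms and difference $T^{-j}$. This progression meets $O(1+MJT^{-j})$ of the balls, and each ball contains $O(1+T^j/N)$ of its terms. Thus
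\[
\mu(\mathcal U)\ll\frac1J+\frac M{T^j}+\frac{T^j}{NJ}+\frac MN\qquad\text{for every }j\ge1.
\]
Let $D=(L^\gamma/H^k)^{1/2}$, which is at least a fixed positive power of $L$ because $\gamma>k\beta/r$. Choose $j\ge1$ with $MD\le T^j<MDT$. Since $T/J\asymp H^k$, we obtain $\mu(\mathcal U)\ll1/J+1/D$. This completes the proof.\qed

\end{document}
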